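\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,braket,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\CNOT{\mathrm{CNOT}}
\def\gap{\mathrm{gap}}

\title{Optimal-depth data-loading circuits for analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the depth needed to load an analytic function on $[0,1]^D$, for fixed $D$, with $m$ qubits per variable and error $2^{-m}$. With polynomially many ancillas, the function has a diagonal block-encoding of constant depth over $\CNOT$ and one-qubit gates, and of depth $O(\log\log m)$ over Clifford + $T$. Its amplitude encoding can be prepared unitarily in depth $O(\log m)$, with $O(m^{(D+1)/2})$ $T$ gates and $O(m^{D+1}/\log m)$ gates in total. Both Clifford + $T$ depths are optimal for every nonconstant function, and both gate counts are optimal in the worst case.
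\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum algorithms for simulation and differential equations often need a function of several variables, either as a diagonal operator or as the amplitudes of a state; cf.\ \cite{moosa,rosenkranz,zylberman}. We study these two primitives for functions that are analytic near $[0,1]^D$. The dimension $D$ is fixed, and each variable is stored on $m$ qubits. The grid already causes an error of order $2^{-m}$, which makes this the natural target accuracy; cf.\ \cite[Lemma 6.1]{dn}.

Dixit and Nagy \cite{dn} implement both primitives in Clifford + $T$ depth $O(\sqrt{m\log m})$, with $2^{O(\sqrt{m\log m})}$ ancillas. Claudon et al.\ \cite{claudon} block-encode the position operator in depth $O(\log m)$, and their depth for polynomials grows linearly with the degree. The strongest baseline we know comes from classical arithmetic. A Taylor polynomial of degree $O(m)$ can be evaluated by a Boolean circuit of polynomial size and depth $O(\log m)$ \cite{bch,reiftate}, and a comparator \cite{sanders} then yields both primitives at that depth. Constant depth is available if unbounded fan-out gates are allowed \cite{nsy}, but we use only gates on one or two qubits. As for size, Zhuang et al.\ \cite{zhuang} determine the spacetime cost of periodic analytic potentials on suitably matched grids up to logarithmic factors, and Zhang et al.\ \cite{ztkgg} prepare one particular analytic state, the phase gradient state, with $O(m)$ gates.

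Our first result is that block-encodings can be much shallower than $\log m$. Every analytic function bounded by $\frac12$ has a block-encoding, with normalization one and polynomially many ancillas, of depth $O(1)$ over $\CNOT$ and one-qubit gates, and of depth $O(\log\log m)$ over Clifford + $T$; cf.\ Theorem~\ref{thm:be}. The same depths suffice to prepare the state with a heralded, constant probability of success. For every nonconstant function, Clifford + $T$ depth $\log_2\log_2 m-O(1)$ is necessary. The construction guesses a short path in a branching program, using independent bits that are rarely equal to one, and verifies the guess with local checks only.

Our second result concerns unitary state preparation, for which we show that depth $\log_2 m-O(1)$ is necessary. We reach depth $O(\log m)$ together with the optimal $T$-count, $\Theta(m^{(D+1)/2})$, and the optimal gate count, $\Theta(m^{D+1}/\log m)$; cf.\ Theorem~\ref{thm:sp}. In one variable, the $T$-count is thus $O(m)$, the same order as for a single rotation at this accuracy. For QROMs, which \cite{dn} also treats, we claim nothing beyond the arithmetic baseline above.

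\subsection{Organization of the paper}
Section~\ref{sec:be} turns averages of products of local factors into shallow block-encodings, and Section~\ref{sec:sp} passes from block-encodings to states. In Section~\ref{sec:bp} we write branching programs as such averages, and in Section~\ref{sec:wh} we approximate analytic functions by branching programs. Section~\ref{sec:count} gives a second block-encoding, with few gates. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:main} assembles the main theorems.

\subsection{AI Disclosure}
This paper, including its proofs, was written by an AI system. It reports no numerical experiments.

\section{Block encoding}
\label{sec:be}

Let $n=Dm$. We view $x=(x_{a,b})\in\F_2^n$, where $0\le a<D$ and $1\le b\le m$, as the point $\widetilde x$ with coordinates $\widetilde x_a=\sum_b x_{a,b}2^{-b}$. We put $x_{a,b}=0$ for $b>m$.

Fix $r>0$ and $M\ge1$. Let $\cA$ be the class of functions $\Phi:[0,1]^D\to[-\frac12,\frac12]$ that extend holomorphically, with $|\Phi|\le M$, to the union of the open polydiscs of radius $r$ centered in the cube. Every function with this range that is analytic near the cube lies in such a class. Implied constants may depend on $D,r,M$, and any further dependence is shown by a subscript.

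For $f:\F_2^n\to[-1,1]$, let $A_f\ket{x}=f(x)\ket{x}$, and write $A_{\Phi,m}$ when $f(x)=\Phi(\widetilde x)$. As usual \cite{gslw}, a circuit $U$ is a \emph{block-encoding of $A$ with error $\epsilon$} if
\[
\big\|(I\otimes\bra{0})\,U\,(I\otimes\ket{0})-A\big\|\le\epsilon,
\]
where $\ket0$ is the zero state of all ancillas. Circuits are unitary, any two qubits may interact, and gates in one layer act on disjoint qubits. The Clifford + $T$ gates are the Paulis, $H$, $S^{\pm1}$, $\CNOT$ and $T^{\pm1}$.

We use three standard facts. First, a Boolean circuit with fan-in two, size $G$ and depth $d$ can be evaluated exactly and reversibly with $O(G)$ Clifford + $T$ gates and ancillas, in depth $O(d+\log G)$. Indeed, within these bounds its fan-out can be reduced to two \cite{hkp}, after which each gate writes into a fresh ancilla. Second, suppose that such a circuit computes a bit $F(x,\omega)$. Apply Hadamards to a register of \emph{coins} $\omega$, compute $F$, apply a Pauli $Z$ to it, uncompute, and apply the Hadamards again. This is an exact block-encoding of $A_f$, where
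\begin{equation}
f(x)=\E_\omega(-1)^{F(x,\omega)},\label{eq:coins}
\end{equation}
and all ancillas other than the coins return to $\ket0$. Third, if $\gamma\in2^{-q}\Z\cap[-1,1]$ and $\omega$ is uniform in $\{0,\dots,2^{q+1}-1\}$, then
\begin{equation}
\gamma=\E_\omega(-1)^{[\omega\ge2^q(1+\gamma)]}.\label{eq:cmp}
\end{equation}
Here $[\cdot]$ is the truth value of a statement. The comparison has size $O(q)$ and depth $O(\log q)$; cf.\ \cite{sanders} and \cite[Section 2]{dn}.

\smallskip

We call a function $Z$ a \emph{local average} if it is given as
\[
Z(x)=\E_\sigma\prod_v g_v(x,\sigma),
\]
where the $\sigma_i$ are independent random bits, each \emph{bias} $\Pr(\sigma_i=1)$ is a power of $\frac12$, and the \emph{factors} $g_v$ take values in $[-1,1]$. Its \emph{size} is the number of factors and random bits. It has \emph{locality} $\Delta$ if every factor reads at most $\Delta$ bits of $(x,\sigma)$ and every bit is read by at most $\Delta$ factors.

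\begin{lemma}
\label{lem:local}
Let $Z$ be a local average of size $G$ and locality $\Delta$, with all biases at least $2^{-q_0}$. Then $\frac34A_Z$ has
\begin{enumerate}[label=(\alph*)]
\item an exact block-encoding over $\CNOT$ and one-qubit gates, with depth $O_\Delta(1)$ and $O(G)$ ancillas;
\item for every $\ell\ge1$, a Clifford + $T$ block-encoding with error $2^{-\ell}$, depth $O_\Delta(\log q)$ and $O_\Delta(G\ell q)$ ancillas, where $q=O_\Delta(q_0+\log(2G\ell))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add the constant factor $\frac34$. For each random bit of bias $\eta$, prepare a qubit in the state $\sqrt{1-\eta}\ket0+\sqrt\eta\ket1$. For each factor, apply to a fresh qubit a rotation whose upper left entry is $g_v$, controlled by the bits that $g_v$ reads. Then undo the preparation. The resulting block is $\frac34A_Z$. Each controlled rotation acts on at most $\Delta+1$ qubits, so it takes $O_\Delta(1)$ gates. It overlaps at most $\Delta^2$ others, so $\Delta^2+1$ rounds suffice.

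(b) Suppose first that all factors take values in $2^{-q}\Z$ and that all biases are at least $2^{-q}$. Write each random bit as the AND of at most $q$ coins, and apply \eqref{eq:cmp} to each factor, with its own coins. This gives $Z=\E_\omega\prod_v(-1)^{F_v}$, where each $F_v$ has size $O_\Delta(q)$ and depth $O_\Delta(\log q)$. Applying the phases $(-1)^{F_v}$ in $\Delta^2+1$ rounds, between two layers of Hadamards, block-encodes $A_Z$ exactly in depth $O_\Delta(\log q)$.

We reduce to this case by spreading the digits of each real value along a chain. Let $\eta=2^{-q}$ and $\gamma\in[-1,1]$. Expanding $|\gamma|$ in base $2^q$ gives $d_0,\dots,d_\ell\in\eta\Z\cap(-1,1)$ such that $\gamma'=\sum_id_i\eta^i$ satisfies $|\gamma'|\le1$ and $|\gamma-\gamma'|\le\eta^{\ell+1}$. Given a bit $\tau_0$, introduce random bits $\tau_1,\dots,\tau_\ell$ of bias $\eta$, and put $\tau_{\ell+1}=0$. For $0\le i\le\ell$, introduce a factor $h_i(\tau_i,\tau_{i+1})$ by
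\[
h_i(0,0)=1,\qquad h_i(0,1)=0,\qquad h_i(1,1)=1-\eta,\qquad h_i(1,0)=d_i.
\]
If $\tau_0=0$, only the zero string contributes to the average of $\prod_ih_i$. If $\tau_0=1$, only the strings $1^i0^{\ell-i}$ contribute, and they give $\eta^i(1-\eta)^{\ell-i}\cdot(1-\eta)^id_i$. Hence
\begin{equation}
\E\prod_ih_i=\begin{cases}(1-\eta)^\ell,&\tau_0=0,\\(1-\eta)^\ell\gamma',&\tau_0=1.\end{cases}\label{eq:chain}
\end{equation}

Replace each factor $g_v$ by one chain for each value $u$ of its arguments, with $\gamma=g_v(u)$ and $\tau_0=[\text{the arguments equal }u]$. We will add one more chain, so that there are $G'\le2^\Delta G+1$ in total. Take the least integer $q\ge q_0$ with $\eta\le1/(4G'\ell)$. Then $\beta=(1-\eta)^{\ell G'}\ge\frac34$, and we give the last chain $\tau_0=1$ and $\gamma=3/(4\beta)$. By \eqref{eq:chain}, the new local average differs from $\frac34Z$ by at most $G'\eta^{\ell+1}\le2^{-\ell}$. It has size $O_\Delta(G\ell)$ and locality $O_\Delta(1)$, and its factors take values in $2^{-q}\Z$.
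\end{proof}

\begin{remark}
Compiling the circuit in (a) gate by gate would not prove (b). Depth-optimal unitary synthesis of a rotation to error $2^{-\ell}$ has depth of order $\log\ell$ \cite{vasconcelos}, whereas each factor in a chain holds only $q$ digits.
\end{remark}

\section{Quantum State Preparation from block-encodings}
\label{sec:sp}

For $\Phi\in\cA$, not identically zero, let
\[
u_\Phi=2^{-n/2}\sum_x\Phi(\widetilde x)\ket{x},\qquad\nu_m=\|u_\Phi\|,\qquad\ket{\Phi,m}=u_\Phi/\nu_m.
\]
Then $\nu_m\le\frac12$, and $\nu_m$ tends to $\|\Phi\|_{L^2}>0$. Whenever we discuss states, $m$ is large enough that $\nu_m\ge\frac12\|\Phi\|_{L^2}$.

A circuit $V$ \emph{prepares} $\ket{\Phi,m}$ with error $\epsilon$ if $\|V\ket0-\ket{\Phi,m}\ket0\|\le\epsilon$. It \emph{heralds} $\ket{\Phi,m}$ with error $\epsilon$ if the vector $v=(I\otimes\bra0)V\ket0$ satisfies $\big\|v/\|v\|-\ket{\Phi,m}\big\|\le\epsilon$. In that case one measures all ancillas at the end and accepts if they are all zero, which happens with probability $\|v\|^2$.

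If $U$ block-encodes $A_{\Phi,m}$ with error $\delta<\nu_m$, then $V=U(H^{\otimes n}\otimes I)$ gives $\|v-u_\Phi\|\le\delta$. Therefore
\begin{equation}
\big|\|v\|-\nu_m\big|\le\delta,\qquad\big\|v/\|v\|-\ket{\Phi,m}\big\|\le2\delta/\nu_m,\label{eq:herald}
\end{equation}
so $V$ heralds the state with one extra layer.

To remove the measurement, we use amplitude amplification \cite{bhmt}, with the rescaling of \cite[Remark 3.1]{dn}. Let $K=O_\Phi(1)$ be the least positive integer for which $\theta_0=\pi/(4K+2)$ satisfies $\sin\theta_0\le\nu_m$. Let $\Phi'=(\sin\theta_0/\nu_m)\Phi$, which also lies in $\cA$.

\begin{lemma}
\label{lem:aa}
If $U$ block-encodes $A_{\Phi',m}$ with error $\delta\le1/(4K+2)$, then $K$ rounds of amplitude amplification prepare $\ket{\Phi,m}$ with error at most $4(2K+1)\delta$.
\end{lemma}

\begin{proof}
Let $v$ be as above and write $\|v\|=\sin\theta$. By \eqref{eq:herald} for $\Phi'$, we have $|\sin\theta-\sin\theta_0|\le\delta$. Both sines are at most $\frac23$, so $|\theta-\theta_0|\le2\delta$. After $K$ rounds the angle is $(2K+1)\theta$, so the state is within $2(2K+1)\delta$ of $(v/\|v\|)\ket0$. Since $\sin\theta_0\ge1/(2K+1)$, the vector $v/\|v\|$ is within $2(2K+1)\delta$ of $\ket{\Phi,m}$.
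\end{proof}

The reflections in this procedure need not involve ancillas that $U$ always returns to $\ket0$. On $s$ qubits, they take $O(s)$ gates and depth $O(\log s)$.

\section{Shallow block-encodings for branching programs with decaying weights}
\label{sec:bp}

A \emph{branching program} is a finite directed acyclic graph, possibly with parallel edges, with a source that has no incoming edges and a sink that has no outgoing edges. Each edge $e$ has a real weight $\lambda_e$ and may be labelled by one bit of $x$. No path from the source to the sink may repeat a label. The program computes
\[
\Gamma(x)=\sum_{\text{source--sink paths }P}\ \prod_{e\in P}\lambda_e\chi_e(x),
\]
where $\chi_e(x)=(-1)^{x_i}$ if $e$ has label $x_i$, and $\chi_e(x)=1$ if $e$ has no label.

Postselection is known to compress circuits to constant depth, in general at an exponentially small success probability \cite{td}. We keep the normalization constant by guessing only a sparse object. Claudon et al.\ \cite{claudon} also start from a product of biased bits, which they filter with a logarithmic-depth test for Hamming weight one. Below, the partial sums of such tests are guessed too, so that all checks are local.

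\begin{theorem}
\label{thm:bp}
Suppose that the edges of a branching program are numbered $1,\dots,E$ so that
\begin{equation}
|\lambda_e|\le2^{-28\log_2^2(2e)}.\label{eq:decay}
\end{equation}
Let $h$ be a function of $N_0$ bits of $x$, with values in $[-1,1]$. Then $\frac34(h+\Gamma)$ is a local average of size $O(E+1)$ and locality $\max\{4,N_0+1\}$, whose biases are at least $2^{-7}E^{-2}$.
\end{theorem}

\begin{proof}
We form \emph{groups} of edges: the edges $\mathrm{in}(v)$ entering a vertex $v$, the edges $\mathrm{out}(v)$ leaving it, and the edges $\mathrm{lab}(i)$ with label $x_i$. Each edge lies in at most three groups. Let $\eta_e=2^{-5-2\lceil\log_2e\rceil}$. For each edge $e$, introduce a random bit $\sigma_e$ of bias $\eta_e$, and call $e$ \emph{active} if $\sigma_e=1$. For each group $\cG=\{e_1<e_2<\cdots\}$, introduce random bits $\tau_{\cG,j}$ of bias $\eta_{e_j}$. Put $\tau_{\cG,j}=0$ for $j>|\cG|$, and write $\tau_\cG=\tau_{\cG,1}$. The biases sum to at most $4\sum_e1/(32e^2)<\frac14$. Hence the probability $\beta$ that all bits vanish is at least $\frac34$.

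The first family of factors consists of the checks
\begin{equation}
[\,\tau_{\cG,j}=\sigma_{e_j}+\tau_{\cG,2j}+\tau_{\cG,2j+1}\,],\qquad1\le j\le|\cG|,\label{eq:heap}
\end{equation}
with addition in $\Z$. Regard $2j$ and $2j+1$ as the children of $j$ in a binary tree. The checks say that $\tau_{\cG,j}$ counts the active edges in the subtree of $j$. Since $\tau_\cG$ is a bit, they can be satisfied exactly when each group has at most one active edge, and then the $\tau$ bits are determined.

An active edge $e=e_j$ switches on the bits at positions $j,\lfloor j/2\rfloor,\dots,1$ of its group. Since $j\le e$, there are at most $1+\log_2e$ of them, and each has bias at least $\eta_e$. Let $\kappa_e$ be the product of the odds $\eta/(1-\eta)$ of $\sigma_e$ and of all bits that $e$ switches on in its groups. Then
\[
\kappa_e\ge\eta_e^{4+3\log_2e}\ge2^{-(7+2\log_2e)(4+3\log_2e)}\ge2^{-28\log_2^2(2e)}\ge|\lambda_e|.
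\]

The remaining factors are:
\begin{enumerate}
\item $[\tau_{\mathrm{in}(v)}=\tau_{\mathrm{out}(v)}]$, for each non-isolated vertex $v$ other than the source and the sink;
\item $(-1)^{x_i\tau_{\mathrm{lab}(i)}}$, for each label $x_i$ that occurs;
\item for each edge $e$, the factor equal to $\lambda_e/\kappa_e$ if $e$ is active, and to $1$ otherwise;
\item the factor equal to $h(x)$ if $\tau_{\mathrm{out}(\mathrm{source})}=0$, and to $1$ otherwise;
\item the constant $3/(4\beta)$.
\end{enumerate}
All of them take values in $[-1,1]$. Each reads at most four bits, except that (4) reads $N_0+1$ bits. Each bit is read at most four times.

Since the graph is acyclic, \eqref{eq:heap} and (1) force the active edges to be either the empty set or a single source--sink path. Conversely, each such path meets every group at most once, so it gives exactly one configuration that passes the checks. The empty configuration has probability $\beta$ and contributes $\frac34h(x)$. The configuration of a path $P$ has probability $\beta\prod_{e\in P}\kappa_e$, because different edges of $P$ switch on disjoint sets of bits. It therefore contributes $\frac34\prod_{e\in P}\lambda_e\chi_e(x)$. Summing proves the claim.
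\end{proof}

\section{Approximate Walsh--Hadamard Transform of analytic functions}
\label{sec:wh}

As in \cite[Section 6]{dn}, we expand $\Phi\in\cA$ on dyadic boxes, but we need only a constant number of boxes. Fix $k\ge1$ with $2^k\ge2^{D+3}M/r$. Let $c\in\F_2^{Dk}$ consist of the first $k$ bits of each coordinate, let $y_{a,b}=x_{a,k+b}$, and put
\[
z_a=\sum_{b\ge1}2^{-b}(-1)^{y_{a,b}}\in[-1,1].
\]
Then $\widetilde x$ is the center of the box $c$ minus $2^{-k-1}z$. Taylor's formula at that center gives
\begin{equation}
\Phi(\widetilde x)=\sum_{\alpha\in\N^D}\phi_{c,\alpha}z^\alpha,\qquad|\phi_{c,0}|\le\tfrac12,\qquad|\phi_{c,\alpha}|\le2^{-D-1}8^{-|\alpha|}\quad(\alpha\ne0),\label{eq:taylor}
\end{equation}
where $|\alpha|=\sum_a\alpha_a$. The last bound follows from the Cauchy estimate $|\phi_{c,\alpha}|\le M(2^{-k-1}/r)^{|\alpha|}$. These formulas hold for arbitrary infinite bit sequences $x$.

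For a real function $f$ of $N$ bits, write $f(x)=\sum_v\widehat f(v)(-1)^{x\cdot v}$. The \emph{degree} of $f$ is the largest Hamming weight in the support of $\widehat f$. Its \emph{rank} is the largest rank of the matrix $f(x',x'')$, over all partitions of the bits into two sets. Rank is subadditive and is unchanged by adding unused bits. Moreover, $f$ and $\widehat f$ have the same rank, since the transform is a tensor product.

The next lemma combines the known low rank of polynomials in binary variables \cite{grasedyck} with a truncation by Hamming weight, as in \cite{dn}.

\begin{lemma}
\label{lem:approx}
For each integer $w\ge1$, there is a function $P_w$ of the bits $x_{a,b}$ with $b\le k+w$ that has degree $O(\sqrt w)$ and rank $O(w^{D+1/2})$, and satisfies $|\Phi(\widetilde x)-P_w(x)|=O(2^{-w})$ for all infinite sequences $x$.
\end{lemma}

\begin{proof}
Let $\zeta_a$ be the sum of the first $w$ terms of $z_a$, and let $Q_c=\sum_{|\alpha|\le w}\phi_{c,\alpha}\zeta^\alpha$. Since $|z^\alpha-\zeta^\alpha|\le|\alpha|2^{-w}$, \eqref{eq:taylor} gives $|\Phi(\widetilde x)-Q_c|=O(2^{-w})$ on the box $c$. Let $p=\lceil2\sqrt{Dw}\rceil$. Obtain $Q_c'$ from $Q_c$ by deleting the characters in $y$ of weight greater than $p$, and let $P_w=Q'_c$ on the box $c$. The degree of $P_w$ is at most $p+Dk$.

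Multiplying out $\zeta^\alpha$ gives terms $2^{-\sum_ib_i}\prod_i(-1)^{y_{a_i,b_i}}$, with $1\le i\le|\alpha|$. A deleted term contains more than $p$ distinct pairs $(a_i,b_i)$. At most $D$ distinct pairs share a value of $b$, so $\sum_ib_i\ge\sum_{j=1}^pj/D\ge2w$. The deleted terms therefore have total absolute value at most
\[
2^{-w}\Big(\sum_{b\ge1}2^{-b/2}\Big)^{|\alpha|}\le2^{-w}3^{|\alpha|}.
\]
Summing against \eqref{eq:taylor} gives $|Q_c-Q'_c|=O(2^{-w})$.

Finally, partition the bits into two sets, and split $\zeta=\zeta'+\zeta''$ accordingly. Expanding in the monomials of $\zeta'$ writes $Q_c$ as a sum of at most $(w+1)^D$ products $f'(x')f''(x'')$. The truncation of such a product is a sum of $p+1$ products, one for each weight of the character in $x'$. The indicator of a box is itself a product. Hence the rank of $P_w$ is at most $2^{Dk}(p+1)(w+1)^D$.
\end{proof}

Next we turn low degree and low rank into a branching program with short paths. The proof uses the standard orthonormal form of a matrix product state \cite{vidal}, and skips the bits that a character does not read.

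\begin{lemma}
\label{lem:mps}
Let $f$ be a function of $N$ bits with degree at most $p$, rank at most $R$, and $\|f\|_\infty\le1$. Then $f$ is computed by a branching program with at most $(p+1)((N+1)R+1)^2$ edges, whose weights have absolute value at most $\|f\|_\infty^{1/(p+1)}$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$. For $0\le i\le N$, let $V_i$ be the span of the functions $\widehat f(v_1,\dots,v_i,\cdot)$ on $\F_2^{N-i}$. It has dimension at most $R$. Choose a basis $B_i$ that is orthonormal for the counting measure, with $B_0=\{\widehat f/\|\widehat f\|_2\}$.

The vertices are a sink and the triples $(j,i,\psi)$, with $0\le j\le p$ and $\psi\in B_i$. The source is the triple with $j=i=0$. Let $j<p$ and $i<i'$. The restriction $\psi(0,\dots,0,1,\cdot)$, with $i'-i-1$ zeros, lies in $V_{i'}$ and has norm at most one. For each $\psi'\in B_{i'}$, join $(j,i,\psi)$ to $(j+1,i',\psi')$ by an edge with label $x_{i'}$, whose weight is the coefficient of $\psi'$ in this restriction. Also join every triple to the sink by an unlabelled edge of weight $\psi(0,\dots,0)$. All weights lie in $[-1,1]$, and labels increase along paths.

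Let $v$ have Hamming weight at most $p$. Expanding the successive restrictions in the bases shows that the paths whose labels form the support of $v$ have total weight $\widehat f(v)/\|\widehat f\|_2$. So the program computes $f/\|\widehat f\|_2$.

Put $\vartheta=\|\widehat f\|_2^{1/(p+1)}$. By Parseval's identity, $\vartheta\le\|f\|_\infty^{1/(p+1)}\le1$. Multiply the weight of each labelled edge by $\vartheta$, and that of each edge from $(j,i,\psi)$ to the sink by $\vartheta^{p+1-j}$. This multiplies every source--sink path by $\|\widehat f\|_2$.
\end{proof}

\section{Block encoding with few $T$ gates}
\label{sec:count}

We now give a second construction, of the form \eqref{eq:coins}, which is deeper but has optimal gate counts. It is based on the identity
\begin{equation}
z_a^j=\E\,(-1)^{y_{a,b_1}+\dots+y_{a,b_j}},\label{eq:power}
\end{equation}
where the $b_i$ are independent and $\Pr(b_i=b)=2^{-b}$. Zhang et al.\ \cite{ztkgg} use this expansion for the phase gradient state, and implement its signs in linear size with the multiselection circuits of \cite{hr}. The next lemma plays the same role here, and we prove it directly.

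For $\mu,y\in\F_2^L$, indexed from $0$, let $\gap(\mu,y)\in\F_2$ be the sum of $y_{t'-t}$ over all pairs $t<t'$ of consecutive positions at which $\mu$ equals one.

\begin{lemma}
\label{lem:gap}
If $L$ is a power of two, then $\gap$ has a Boolean circuit of size $O(L)$ and depth $O(\log L)$.
\end{lemma}

\begin{proof}
For each dyadic interval of positions, compute whether it contains a one, and the offsets of its first and last ones. For an interval of length $2^s$, these are obtained from its halves with $O(s)$ gates and constant additional depth. The total size is $\sum_sO(sL/2^s)=O(L)$.

Assign each pair of consecutive ones to the smallest dyadic interval that contains it. An interval receives exactly one pair if both of its halves contain a one, and no pair otherwise. For an interval of length $2^s$, the distance $t'-t<2^s$ of this pair is found with $O(s)$ further gates.

Fix $s$, and let $J=L/2^s$ be the number of intervals of length $2^s$. Split each distance into its upper $\lceil s/2\rceil$ bits and its lower $\lfloor s/2\rfloor$ bits. Let $X$ be the $2^{\lceil s/2\rceil}\times J$ matrix whose columns are the one-hot encodings of the upper parts, with a zero column for an interval without a pair. Let $Y$ be the $J\times2^{\lfloor s/2\rfloor}$ matrix whose rows encode the lower parts. These matrices cost $O(L2^{-s/2})$ gates. The entries of $XY$ over $\F_2$ give, for each $b<2^s$, the parity of the number of these pairs with distance $b$. Their inner product with $y$ is the contribution of this $s$ to $\gap$, and it costs $O(2^s)$ gates.

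To compute $XY$, cut both matrices into square blocks of side $\xi=\min\{J,2^{\lfloor s/2\rfloor}\}$. There are $L/\xi^3$ block products. Strassen's algorithm \cite{strassen} computes each of them with $O(\xi^{\log_27})$ gates, in depth $O(1+\log\xi)$. With $\varepsilon=3-\log_27>0$, the total over all $s$ is
\[
O\Big(L\sum_{s=1}^{\log_2L}\big((2^s/L)^{\varepsilon}+2^{-\varepsilon\lfloor s/2\rfloor}\big)\Big)=O(L).
\]
All values of $s$ are handled in parallel, and all sums use balanced trees.
\end{proof}

\smallskip

We sample the exponent $\alpha$ and the indices in \eqref{eq:power} from a single supply of coins. Take a coin $\omega_*$, and two coins $\rho_{a,t},\rho'_{a,t}$ for each coordinate $a$ and each position $t\ge1$. Call $t$ a \emph{stop} of $a$ if $\rho_{a,t}=\rho'_{a,t}=1$. Mark $t$ if $\omega_*=1$, $\rho_{a,t}=1$, and $t$ precedes the first stop of $a$. Let $\alpha_a$ be the number of marked positions, and let $\mu_a$ be their indicator vector, with an additional one at position $0$.

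The distances between consecutive ones of $\rho_a$, starting from position $0$, are independent, and each equals $b$ with probability $2^{-b}$. The values of $\rho'_a$ at these ones are fair coins that are independent of $\rho_a$. It follows that
\[
\Pr(\alpha)=2^{-D-1-|\alpha|}\quad(\alpha\ne0),\qquad\Pr(0)=\tfrac12+2^{-D-1},
\]
and that, by \eqref{eq:power}, the conditional mean of $(-1)^{\sum_a\gap(\mu_a,y_a)}$ given $\alpha$ is $z^\alpha$. By \eqref{eq:taylor}, the numbers $g(c,\alpha)=\phi_{c,\alpha}/\Pr(\alpha)$ lie in $[-1,1]$, and
\begin{equation}
\Phi(\widetilde x)=\E\Big[g(c,\alpha)(-1)^{\sum_a\gap(\mu_a,y_a)}\Big].\label{eq:mean}
\end{equation}

Let $\ell\ge2$, and discard all positions $t\ge L$. This affects the marks only if some coordinate has no stop before $L$, so \eqref{eq:mean} changes by at most $2D(3/4)^{L-1}$. We choose a power of two $L=\Theta(\ell)$ that makes this at most $2^{-\ell-1}$. We also round $g$ to the nearest multiple of $2^{-\ell}$, and replace it by a sign using \eqref{eq:cmp}. The result is a Boolean function $F$ of $x$ and $O(\ell)$ coins, with
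\[
\big|\Phi(\widetilde x)-\E_\omega(-1)^{F(x,\omega)}\big|\le2^{-\ell}.
\]

It remains to compute $F$. The marks are obtained from prefix ORs \cite{lf}, and the $\alpha_a$ are Hamming weights \cite{mp}. These steps, the gap functions and the comparison all have size $O(\ell)$ and depth $O(\log\ell)$. The one remaining step looks up the threshold $2^\ell(1+g(c,\alpha))$ in a table with $2^{Dk}L^D$ entries of $\ell+2$ bits each.

For this we use a parallel form of the select-swap lookup \cite{lks}. Let $W=\ell^{(D+1)/2}$, and split the address into two parts that take $\Theta(W)$ and $\Theta(W/\ell)$ values. Compute the one-hot encoding of the first part. A fixed $\F_2$-linear map sends it to the list of all entries with that first part, which has $\Theta(W)$ bits. A multiplexer, controlled by the second part, then selects the entry. The encoding and the multiplexer have size $O(W)$ and depth $O(\log W)$.

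The linear map needs no $T$ gates. Jiang et al.\ \cite{jiang} prove that any invertible linear map on $N$ bits has a $\CNOT$ circuit with $s$ clean ancillas and depth
\[
O\Big(\max\Big\{\log N,\ \frac{N^2}{(N+s)\log(N+s)}\Big\}\Big).
\]
We apply this to the map that adds the list into a new register, with $N=\Theta(W)$ and $s=\lceil N^2/\log_2^2N\rceil$. The depth is $O(\log W)$, so the number of gates is $O(W^2/\log W)$. Together with \eqref{eq:coins}, this proves the following.

\begin{theorem}
\label{thm:count}
For $\Phi\in\cA$, $m\ge1$ and $\ell\ge2$, the operator $A_{\Phi,m}$ has a Clifford + $T$ block-encoding with error $2^{-\ell}$ and depth $O(\log\ell)$. It uses $O(\ell^{(D+1)/2})$ $T$ gates, $O(\ell^{D+1}/\log\ell)$ gates in total, and $O(\ell^{D+1}/\log^2\ell)$ ancillas. All but $O(\ell)$ of the ancillas always return to $\ket0$.
\end{theorem}

\section{Lower bounds}
\label{sec:lower}

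All circuits in this section are Clifford + $T$ circuits, with any number of ancillas. We start with a form of the algebraic argument of Beverland et al.\ \cite{bchk}.

\begin{lemma}
\label{lem:prob}
Apply a circuit with at most $t$ $T$ gates to $\ket0$, and measure $s$ qubits, each in the computational or the Hadamard basis. Then the probability of any outcome is either zero or at least $2^{-2s-t}$.
\end{lemma}

\begin{proof}
Conjugation by $T^{\pm1}$ either fixes a Pauli operator $P$ or sends it to $(P\pm P')/\sqrt2$, for another Pauli operator $P'$. So every Pauli expectation is an integer polynomial in $1/\sqrt2$ of degree at most $t$. The probability is a signed average of $2^s$ such expectations, and hence equals $2^{-s-t/2}(A+B\sqrt2)$ with $A,B\in\Z$. Inserting a Pauli $Z$ after every $T^{\pm1}$ replaces $\sqrt2$ by $-\sqrt2$. Thus $2^{-s-t/2}|A-B\sqrt2|$ is also a probability, and is at most one. The product of the two numbers is $2^{-2s-t}|A^2-2B^2|$, which is at least $2^{-2s-t}$ unless $A=B=0$.
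\end{proof}

\begin{theorem}
\label{thm:depth}
Let $\Phi\in\cA$ be nonconstant, and let $m$ be large.
\begin{enumerate}[label=(\alph*)]
\item Preparing $\ket{\Phi,m}$ with error $2^{-m}$ requires depth $\log_2m-O_\Phi(1)$.
\item Heralding $\ket{\Phi,m}$ with error $O_\Phi(2^{-m})$ and probability $\Omega_\Phi(1)$ requires depth $\log_2\log_2m-O_\Phi(1)$. So does block-encoding $A_{\Phi,m}$ with error $2^{-m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $a$ and a dyadic box on which $|\partial_a\Phi|$ is bounded away from zero. Let $\Pi_j$ project the qubit $(a,j)$ onto $\ket-$, and let $\mathbf e_a$ be the $a$th unit vector. Then
\[
\|\Pi_ju_\Phi\|^2=2^{-n-1}\sum_{x:\,x_{a,j}=0}\big|\Phi(\widetilde x+2^{-j}\mathbf e_a)-\Phi(\widetilde x)\big|^2=\Theta_\Phi(4^{-j})
\]
for all sufficiently large $j\le m$. The upper bound holds because $\Phi$ is Lipschitz, and the lower bound comes from the chosen box. Fix $j=m-O_\Phi(1)$ so that $\|\Pi_j\ket{\Phi,m}\|$ is at least twice the allowed error. Every vector $\psi$ within that error of the target then satisfies
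\begin{equation}
0<\|\Pi_j\psi\|^2=O_\Phi(4^{-m}).\label{eq:small}
\end{equation}
Let the circuit have depth $d$, and put $\Lambda=2^d$. The backward light cone of a qubit contains at most $\Lambda$ qubits and fewer than $\Lambda$ gates. It meets at most $\Lambda^2$ such cones, including itself.

(a) Apply Lemma~\ref{lem:prob} to the light cone of the qubit $(a,j)$. By \eqref{eq:small}, $2^{-2-\Lambda}=O_\Phi(4^{-m})$, and so $\Lambda\ge2m-O_\Phi(1)$.

(b) Call an ancilla \emph{live} if measuring it gives $1$ with positive probability, and let $N$ be the number of live ancillas. By Lemma~\ref{lem:prob}, each of these probabilities is at least $2^{-2-\Lambda}$. We can choose at least $N/\Lambda^2$ live ancillas with disjoint light cones, and their outcomes are independent. The success probability is therefore at most $\exp(-2^{-2-\Lambda}N/\Lambda^2)$, which gives $N=O_\Phi(\Lambda^22^\Lambda)$.

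Consider the event that all live ancillas give $0$ and the qubit $(a,j)$ gives $\ket-$. The other ancillas give $0$ with certainty, so by \eqref{eq:small} this event has positive probability $O_\Phi(4^{-m})$. It involves $N+1$ qubits, whose light cones contain at most $(N+1)\Lambda$ gates. Lemma~\ref{lem:prob} gives $(N+1)(\Lambda+2)\ge2m-O_\Phi(1)$. Hence $m=O_\Phi(\Lambda^32^\Lambda)$, and $d\ge\log_2\log_2m-O_\Phi(1)$. The claim for block-encodings follows from \eqref{eq:herald}.
\end{proof}

The gate counts are bounded by a counting argument, in the spirit of \cite{lks,gkw,zhuang}.

\begin{theorem}
\label{thm:size}
For every large $m$, there is a $\Phi\in\cA$ with $\Phi\ge\frac18$ that has the following property. Any circuit that prepares $\ket{\Phi,m}$ or block-encodes $A_{\Phi,m}$, with error $2^{-m}$, has $\Omega(m^{(D+1)/2})$ $T$ gates and $\Omega(m^{D+1}/\log m)$ gates in total.
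\end{theorem}

\begin{proof}
Let $J$ be the largest power of two that is at most $\delta m$, for a small constant $\delta>0$. Consider the polynomials
\[
\Phi(t)=\tfrac14+2^{-m/2}\sum_{\alpha\in\{0,\dots,J-1\}^D}n_\alpha t^\alpha,\qquad n_\alpha\in\Z\cap[0,2^{m/4}).
\]
There are $2^{\Omega(m^{D+1})}$ of them. On the complex neighborhood that defines $\cA$, we have $|\Phi-\frac14|\le2^{-m/4}J^D(1+r)^{DJ}\le\frac18$. So they all lie in $\cA$ and are at least $\frac18$ on the cube.

For a vector $u$ on the data qubits, let $\overline u$ be its contraction with $\bra+$ on all but the first $\log_2J$ qubits of each coordinate. The entries of $\overline u_\Phi$ are $J^{-D/2}$ times the grid averages of $\Phi$ over the boxes of side $1/J$.

Let $g$ be the difference of two distinct polynomials in the family, and let $g_\alpha t^\alpha$ be a nonzero term of $g$ of maximal total degree. The finite difference of $g$ of multi-order $\alpha$ and step $1/J$ is the constant $\alpha!J^{-|\alpha|}g_\alpha$. Its absolute value is at least $(J!/J^J)^D2^{-m/2}\ge e^{-DJ}2^{-m/2}$. Averaging over the grid points of the box at the origin expresses this constant as a combination of box averages of $g$. The absolute values of the coefficients sum to $2^{|\alpha|}\le2^{DJ}$. Hence the vectors $\overline u_\Phi$ have pairwise distances at least
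\[
J^{-D/2}(2e)^{-DJ}2^{-m/2}>4\cdot2^{-m},
\]
provided that $\delta$ is small and $m$ is large.

Let $V$ be a preparation circuit for $\Phi$, or a block-encoding preceded by $H^{\otimes n}$, and let $v=(I\otimes\bra0)V\ket0$. In both cases $\overline u_\Phi$ is within $2^{-m}$ of the complex line spanned by $\overline v$. A given line can serve only $O(4^m)$ members of the family, since their projections onto it lie in the unit disc and are more than $2\cdot2^{-m}$ apart. Serving even a third of the family therefore takes $2^{\Omega(m^{D+1})}$ lines.

Up to relabelling ancillas, there are $2^{O(G\log(G+n))}$ circuits with at most $G$ gates. They serve less than a third of the family unless $G=\Omega(m^{D+1}/\log m)$.

Now suppose that $V$ has $t$ $T$ gates, writing $T^{-1}=S^{-1}T$. Replace each of them by a $\CNOT$ onto a fresh qubit, which is contracted at the end with $\bra0+e^{i\pi/4}\bra1$. The circuit is now Clifford, and contracting a stabilizer state with $\bra0$ or $\bra+$ gives a multiple of a stabilizer state. So $\overline v$ is a fixed linear image of a multiple of a stabilizer state on $t+D\log_2J$ qubits. There are $2^{O(s^2)}$ stabilizer states on $s$ qubits \cite{ag}. Thus circuits with at most $t$ $T$ gates give $2^{O((t+\log m)^2)}$ lines, and serve less than a third of the family unless $t=\Omega(m^{(D+1)/2})$. Some member of the family is served by neither kind of circuit.
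\end{proof}

\section{Optimal oracles for analytic functions}
\label{sec:main}

We now combine Sections~\ref{sec:be}, \ref{sec:bp} and \ref{sec:wh}. Let $\Phi\in\cA$ and $\ell\ge4$. Let $w_0$ be a large constant power of two, which we fix below. By Lemma~\ref{lem:approx}, there is a power of two $w_1>w_0$, with $w_1=O(\ell)$, such that $|\Phi(\widetilde x)-P_{w_1}(x)|\le2^{-\ell-1}$. We write
\[
\tfrac{16}9P_{w_1}=h+\sum_{w=w_0,2w_0,\dots,w_1/2}f_w,\qquad h=\tfrac{16}9P_{w_0},\qquad f_w=\tfrac{16}9(P_{2w}-P_w).
\]
The function $h$ reads $D(k+w_0)$ bits. Since $\frac{16}9|\Phi|\le\frac89$, we have $|h|\le1$ when $w_0$ is large.

The function $f_w$ reads $O(w)$ bits, has degree $O(\sqrt w)$ and rank $O(w^{D+1/2})$, and satisfies $\|f_w\|_\infty=O(2^{-w})$. For large $w$, Lemma~\ref{lem:mps} gives a branching program for $f_w$ with $O(w^{2D+7/2})$ edges, whose weights have absolute value at most $2^{-\Omega(\sqrt w)}$.

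Identify the sources of all these programs, identify their sinks, and number the edges in order of increasing $w$. The resulting program computes $\Gamma=\sum_wf_w$, and has $E=O(\ell^{2D+7/2})$ edges. An edge that comes from $f_w$ has number $e=O(w^{2D+7/2})$, so
\[
|\lambda_e|\le2^{-\Omega(\sqrt w)},\qquad28\log_2^2(2e)=O(\log^2w).
\]
None of these implied constants depends on $w_0$, $\ell$ or $m$. We can therefore fix $w_0$, depending only on $D,r,M$, so that \eqref{eq:decay} holds for every edge.

By Theorem~\ref{thm:bp}, $Z=\frac34(h+\Gamma)=\frac43P_{w_1}$ is a local average of size $O(E)$ and constant locality, with $q_0=O(\log\ell)$. This remains true when the bits $x_{a,b}$ with $b>m$ are set to zero. Lemma~\ref{lem:local}, applied with $\ell+1$ in place of $\ell$, now block-encodes $\frac34Z=P_{w_1}$ with error at most $2^{-\ell-1}$. Here $q=O(\log\ell)$, so the Clifford + $T$ circuit has depth $O(\log\log\ell)$ and $O(E\ell\log\ell)$ ancillas. Together with Theorems~\ref{thm:count}, \ref{thm:depth} and \ref{thm:size}, this proves our first main result.

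\begin{theorem}
\label{thm:be}
Let $\Phi\in\cA$, $m\ge1$ and $\ell\ge4$. Then $A_{\Phi,m}$ has a block-encoding with error $2^{-\ell}$ of each of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item over $\CNOT$ and one-qubit gates, with depth $O(1)$ and $O(\ell^{2D+5})$ ancillas;
\item over Clifford + $T$, with depth $O(\log\log\ell)$ and $O(\ell^{2D+5})$ ancillas;
\item over Clifford + $T$, with depth $O(\log\ell)$, $O(\ell^{(D+1)/2})$ $T$ gates and $O(\ell^{D+1}/\log\ell)$ gates in total.
\end{enumerate}
For $\ell=m$, the depth in (b) is of optimal order for every nonconstant $\Phi$, and both gate counts in (c) are of optimal order in the worst case over $\cA$.
\end{theorem}

\begin{remark}
The depths in (a) and (b) are compatible with light cones because the definition of a block-encoding projects all ancillas at once. An algorithm that must reflect about their zero state pays depth $O(\log\ell)$ for each reflection. Theorem~\ref{thm:depth}(a) shows that a cost of this order cannot be avoided in unitary state preparation. Our constants, which depend on $w_0$, are large and have not been optimized.
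\end{remark}

For unitary state preparation, apply Lemma~\ref{lem:aa} to the block-encoding of $A_{\Phi',m}$ from Theorem~\ref{thm:count}, with $\ell=m+O_\Phi(1)$. This takes $O_\Phi(1)$ calls, and the reflections act on $O_\Phi(m)$ qubits. For heralded preparation, apply \eqref{eq:herald} to Theorem~\ref{thm:be}(a) and (b), again with $\ell=m+O_\Phi(1)$. The lower bounds are Theorems~\ref{thm:depth} and \ref{thm:size}. This proves our second main result.

\begin{theorem}
\label{thm:sp}
Let $\Phi\in\cA$ be not identically zero, and let $m$ be sufficiently large. The upper bounds below depend on $\Phi$ only through $D,r,M$ and a lower bound on $\|\Phi\|_{L^2}$.
\begin{enumerate}[label=(\alph*)]
\item The state $\ket{\Phi,m}$ can be prepared with error $2^{-m}$ by a Clifford + $T$ circuit of depth $O_\Phi(\log m)$ that has
\[
O_\Phi\big(m^{(D+1)/2}\big)\ T\text{ gates},\qquad O_\Phi\Big(\frac{m^{D+1}}{\log m}\Big)\text{ gates},\qquad O_\Phi\Big(\frac{m^{D+1}}{\log^2m}\Big)\text{ qubits}.
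\]
\item It can be heralded with error $2^{-m}$ and success probability $\|\Phi\|_{L^2}^2+o(1)$, using $O_\Phi(m^{2D+5})$ ancillas. The depth is $O(1)$ over $\CNOT$ and one-qubit gates, and $O_\Phi(\log\log m)$ over Clifford + $T$.
\end{enumerate}
Both Clifford + $T$ depths are of optimal order for every nonconstant $\Phi$. In the worst case over the functions in $\cA$ with $\Phi\ge\frac18$, both gate counts in (a) are of optimal order, and hence so is the number of qubits among circuits of depth $O(\log m)$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ag} S. Aaronson and D. Gottesman, \emph{Improved simulation of stabilizer circuits}, Phys. Rev. A \textbf{70} (2004), 052328.

\bibitem{bch} P. Beame, S. Cook, and H. J. Hoover, \emph{Log depth circuits for division and related problems}, SIAM J. Comput. \textbf{15} (1986), 994--1003.

\bibitem{bchk} M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, \emph{Lower bounds on the non-Clifford resources for quantum computations}, Quantum Sci. Technol. \textbf{5} (2020), 035009.

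\bibitem{bhmt} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, \emph{Quantum amplitude amplification and estimation}, Contemp. Math. \textbf{305} (2002), 53--74.

\bibitem{claudon} B. Claudon, A. Lucas, J.-P. Piquemal, C. Feniou, and J. Zylberman, \emph{Logarithmic-depth quantum state preparation of polynomials}, arXiv:2603.16527.

\bibitem{dn} A. Dixit and \'A. Nagy, \emph{Shallow data-loading circuits for multivariable functions}, arXiv:2611.02296.

\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, \emph{Quantum singular value transformation and beyond}, STOC 2019, 193--204.

\bibitem{gkw} D. Gosset, R. Kothari, and K. Wu, \emph{Quantum state preparation with optimal T-count}, arXiv:2411.04790.

\bibitem{grasedyck} L. Grasedyck, \emph{Polynomial approximation in hierarchical Tucker format by vector-tensorization}, preprint, RWTH Aachen, 2010.

\bibitem{hr} J. Holmgren and R. Rothblum, \emph{Linear-size Boolean circuits for multiselection}, CCC 2024.

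\bibitem{hkp} H. J. Hoover, M. Klawe, and N. Pippenger, \emph{Bounding fan-out in logical networks}, J. ACM \textbf{31} (1984), 13--18.

\bibitem{jiang} J. Jiang, X. Sun, S.-H. Teng, B. Wu, K. Wu, and J. Zhang, \emph{Optimal space-depth trade-off of CNOT circuits in quantum logic synthesis}, SODA 2020; arXiv:1907.05087.

\bibitem{lf} R. Ladner and M. Fischer, \emph{Parallel prefix computation}, J. ACM \textbf{27} (1980), 831--838.

\bibitem{lks} G. H. Low, V. Kliuchnikov, and L. Schaeffer, \emph{Trading T gates for dirty qubits in state preparation and unitary synthesis}, Quantum \textbf{8} (2024), 1375.

\bibitem{moosa} M. Moosa, T. Watts, Y. Chen, A. Sarma, and P. McMahon, \emph{Linear-depth quantum circuits for loading Fourier approximations of arbitrary functions}, Quantum Sci. Technol. \textbf{9} (2024), 015002.

\bibitem{mp} D. Muller and F. Preparata, \emph{Bounds to complexities of networks for sorting and for switching}, J. ACM \textbf{22} (1975), 195--201.

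\bibitem{nsy} B. Nehoran, J. Slote, and H. Yuen, \emph{All unitaries have constant depth quantum circuits}, arXiv:2609.40351.

\bibitem{reiftate} J. Reif and S. Tate, \emph{On threshold circuits and polynomial computation}, SIAM J. Comput. \textbf{21} (1992), 896--908.

\bibitem{rosenkranz} M. Rosenkranz et al., \emph{Quantum state preparation for multivariate functions}, arXiv:2405.21058.

\bibitem{sanders} Y. Sanders, G. H. Low, A. Scherer, and D. Berry, \emph{Black-box quantum state preparation without arithmetic}, Phys. Rev. Lett. \textbf{122} (2019), 020502.

\bibitem{strassen} V. Strassen, \emph{Gaussian elimination is not optimal}, Numer. Math. \textbf{13} (1969), 354--356.

\bibitem{td} B. Terhal and D. DiVincenzo, \emph{Adaptive quantum computation, constant depth quantum circuits and Arthur--Merlin games}, Quantum Inf. Comput. \textbf{4} (2004), 134--145.

\bibitem{vasconcelos} F. Vasconcelos, \emph{Depth-optimal quantum compilation}, arXiv:2609.34659.

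\bibitem{vidal} G. Vidal, \emph{Efficient classical simulation of slightly entangled quantum computations}, Phys. Rev. Lett. \textbf{91} (2003), 147902.

\bibitem{ztkgg} C. Zhang, X. Tan, R. Kothari, D. Gosset, and C. Gidney, \emph{Quantum circuit compilation with constant overhead}, arXiv:2609.39092.

\bibitem{zhuang} X.-N. Zhuang, C. Wang, M. Dou, Z.-Y. Chen, Y.-C. Wu, and G.-P. Guo, \emph{Structural resource laws for quantum block encoding}, arXiv:2612.20863.

\bibitem{zylberman} J. Zylberman, U. Nzongani, A. Simonetto, and F. Debbasch, \emph{Efficient quantum circuits for non-unitary and unitary diagonal operators with space-time-accuracy trade-offs}, arXiv:2404.02819.

\end{thebibliography}

\end{document}
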